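\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{detailed}{Theorem 1$'$}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\tw}{tw}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Small topological minors that preserve all cuts between terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every graph with $k$ terminals has a topological minor on $O(k^4)$ vertices with the same vertex-connectivity between every two sets of terminals. Thus every graph has an exact vertex-cut sparsifier of polynomial size among its own minors. This settles the existence question for such sparsifiers raised by Chekuri and Chuzhoy in 2015.

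The same method shows that any $h$ pairs of sets, each routable by at most $k$ disjoint paths, remain routable in a topological minor on $O(h^2k^2)$ vertices. This is best possible up to a constant factor for every fixed $h\ge2$, and for two pairs it improves their bound of $O(k^4)$. As applications, we obtain tree-width sparsifiers of polynomial size that lose only a constant factor, and a version of the main result in which terminals may be ends.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
How much of a graph does one have to keep in order to retain the disjoint paths between a few given vertices? For two path systems, Chekuri and Chuzhoy found an answer that does not depend on the size of the graph. It is a key tool in their construction of tree-width sparsifiers.

\begin{theorem}[Chekuri and Chuzhoy 2015 \cite{CC}]\label{thm:CC}
If two pairs of vertex sets of size at most $k$ are each routable in a graph $G$, then both are routable in a subgraph of $G$ in which at most $8k^4+8k$ vertices have degree at least $3$.
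\end{theorem}

Let us fix the terminology. For vertex sets $A,B$ of $G$, we write $\kappa_G(A,B)$ for the largest number of disjoint $A$--$B$ paths in $G$. The pair $(A,B)$ is \emph{routable} if $\kappa_G(A,B)=|A|=|B|$. Given a set $T\subseteq V(G)$ of \emph{terminals}, a graph $H$ with $T\subseteq V(H)$ is
\begin{itemize}
\item an \emph{exact vertex-cut sparsifier} of $G$ if $\kappa_H(A,B)=\kappa_G(A,B)$ for all $A,B\subseteq T$, and
\item a \emph{topological minor of $G$ on $T$} if $G$ contains a subdivision of $H$ in which every terminal is represented by itself.
\end{itemize}
An exact sparsifier also preserves connectivity after a set $D\subseteq T\setminus(A\cup B)$ of terminals is deleted, since $\kappa_{G-D}(A,B)=\kappa_G(A\cup D,B\cup D)-|D|$.

Kratsch and Wahlstr\"om \cite{KW} constructed exact vertex-cut sparsifiers with $O(|T|^3)$ vertices. In general these are not minors of $G$, so their path systems and minors need not correspond to any in $G$. Chekuri and Chuzhoy \cite[\S1.2]{CC} asked for small vertex-cut sparsifiers that are minors, and suggested that a polylogarithmic loss in the cut values might be achievable. We prove that no loss is needed.

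\begin{mainresult}\label{main:all}
Every graph with a set $T$ of $k\ge1$ terminals has an exact vertex-cut sparsifier with at most $4k^4$ vertices that is a topological minor on $T$.
\end{mainresult}

So the order of magnitude that Theorem~\ref{thm:CC} needs for two pairs is enough for all pairs at once. The difficulty is that there are exponentially many pairs, and adding up the contributions of the individual pairs gives only an exponential bound. We know of no earlier polynomial bound for minors in Theorem~\ref{main:all}. Grids show that the exponent $4$ cannot be lowered below $2$; see Section~\ref{sec:few}.

\subsection{Routing few pairs}
As a step towards such sparsifiers, Chekuri and Chuzhoy \cite[Question~1]{CC} asked for the least $f(k,h)$ such that any $h$ routable pairs of sets of size at most $k$ remain routable in a (topological) minor with at most $f(k,h)$ vertices. We determine $f(k,h)$ up to a factor of $O(h)$.

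\begin{mainresult}\label{main:few}
Let $(A_1,B_1),\dots,(A_h,B_h)$ be routable pairs in a finite graph $G$, with $|A_i|\le k$ for all $i$. Then all of them are routable in a topological minor of $G$ on $\bigcup_i(A_i\cup B_i)$ with at most $70h^2k^2$ vertices, which can be found in polynomial time. For some such $G$ and pairs, every minor in which they are routable has at least $\lfloor h/2\rfloor k^2$ vertices.
\end{mainresult}

In particular, the correct order of magnitude in Theorem~\ref{thm:CC} is $k^2$. The passage from two pairs to $h$ pairs is a short pigeonhole argument, which would give $O(h^2k^4)$ if applied to Theorem~\ref{thm:CC}. The main work lies in the dependence on $k$.

\subsection{Tree-width sparsifiers}
The main theorem of \cite{CC} gives every graph of tree-width $k$ a topological minor with $O(k^4)$ vertices, maximum degree $3$ and tree-width $\Omega(k/\operatorname{polylog}k)$. Its authors ask whether a sparsifier of size polynomial in $k$ can preserve the tree-width up to a constant factor. Theorem~\ref{main:all} shows that it can. We make no claim about the maximum degree.

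\begin{maincorollary}\label{cor:tw}
Every finite graph of tree-width $k$ has a topological minor with at most $4(k+1)^4$ vertices and tree-width at least $(k-2)/3$.
\end{maincorollary}

\begin{proof}
By the duality theorem of Seymour and Thomas \cite{ST}, the graph $G$ has a bramble of order $k+1$. That is, it has a family of connected vertex sets, any two of which intersect or are joined by an edge, whose smallest hitting set $T$ has size $k+1$.

We use a standard property of $T$ (compare \cite{Reed}): every separation $(X,Y)$ of $G$ has order at least $\min\{|T\cap X|,|T\cap Y|\}$. Indeed, the elements of the bramble that avoid $X\cap Y$ all lie on the same side, say in $Y\setminus X$. Then $(T\setminus X)\cup(X\cap Y)$ is a hitting set, so $|X\cap Y|\ge|T\cap X|$.

By Menger's theorem, the sparsifier $H$ from Theorem~\ref{main:all} inherits this property. But $H$ has a separation $(X,Y)$ of order at most $\tw(H)+1$ such that $X\setminus Y$ and $Y\setminus X$ each contain at most $\frac23|T|$ terminals \cite{GM2}. Hence $\tw(H)+1\ge(k+1)/3$.
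\end{proof}

\subsection{Ends as terminals}
Theorem~\ref{main:all} holds for infinite graphs too, and there one may also place terminals at infinity. The \emph{extremities} of a path, ray or double ray are its endvertices and the ends that contain its tails. For disjoint sets $A,B$ of vertices and ends of $G$, an \emph{$A$--$B$ link} is a path, ray or double ray with one extremity in $A$ and the other in $B$.

\begin{maincorollary}\label{cor:ends}
Let $T$ be a finite set of vertices of a graph $G$, and let $\Psi$ be a finite set of undominated ends of finite degree. Put $k:=|T|+\sum_{\psi\in\Psi}\deg(\psi)$. Then $G$ has a subgraph with at most $4k^4$ vertices of degree at least $3$ which, for all disjoint $A,B\subseteq T\cup\Psi$, contains as many disjoint $A$--$B$ links as $G$ does.
\end{maincorollary}

\subsection{Linked separations}
One step of our approach parallels the construction of linked tree-decompositions of infinite graphs by Albrechtsen, Jacobs, Knappe and Pitz \cite{AJKP}. They cut off an end only along separators of least possible order, and they uncross competing separators until these are nested. The resulting separators are linked to one another and to the end, so that a single nested family displays the connectivity towards that end.

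In our setting, a set $B$ of terminals plays the part of the end. Uncrossing gives one linked chain of separations that displays every edge needed for the connectivity between $A$ and $B$. The linkage then turns the initial parts of this chain into an increasing sequence of minors. We combine this with two further arguments. An algebraic one shows that the connectivities between $k$ terminals change fewer than $k^2$ times along any sequence of minors. An averaging argument passes from one pair $(A,B)$ to all pairs.

Several ingredients have a longer history. Linked separations are used to produce minors in the work of Robertson and Seymour \cite{GM4} and Thomas \cite{Thomas}, and to bound the size of minimal graphs in that of Lagergren \cite{Lag}. For two pairs in a matroid, Chen and Whittle \cite{CW} obtained an exponential bound from nested separations; see also Huynh and van Zwam \cite{HvZ}. The description of disjoint paths by determinants is familiar from gammoids \cite{IP} and electrical networks. For planar networks, the effect of deletion and contraction on the set of response matrices was studied in \cite{CGV,CIM}.

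\subsection{An open problem}
Our proof of Theorem~\ref{main:all} does not give a polynomial-time algorithm, because it compares exponentially many connectivities. It also leaves the exponent undetermined.

\begin{problem}
Does Theorem~\ref{main:all} hold with $O(k^2)$ vertices? Can an exact sparsifier of polynomial size that is a minor be computed in polynomial time?
\end{problem}

\subsection{How this paper is organised}
Section~\ref{sec:prelim} collects basic facts about graphs with terminals. In Section~\ref{sec:high} we state our two ingredients, Theorems~\ref{thm:height} and~\ref{thm:vital}, and deduce Theorem~\ref{main:all} from them. They are proved in Sections~\ref{sec:height} and~\ref{sec:vital}. Theorem~\ref{main:few} is proved in Section~\ref{sec:few}, and Corollary~\ref{cor:ends} in Section~\ref{sec:ends}.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{Diestel}. Graphs are simple, and they are finite unless we say otherwise. An $A$--$B$ path meets $A$ only in its first vertex and $B$ only in its last; a vertex of $A\cap B$ forms a trivial such path.

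A \emph{separation} of $G$ is a pair $(X,Y)$ of vertex sets with union $V(G)$ such that every edge lies within $X$ or within $Y$. Its \emph{separator} is $X\cap Y$ and its \emph{order} is $|X\cap Y|$. It is an \emph{$(A,B)$-separation} if $A\subseteq X$ and $B\subseteq Y$. By Menger's theorem, $\kappa_G(A,B)$ is the least order of an $(A,B)$-separation.

\subsection{Rooted graphs and their minors}
A \emph{rooted graph} is a graph together with a set $T$ of terminals. Whenever we compare rooted graphs, they have the same terminals. We write $H\equiv G$, and call them \emph{equivalent}, if $\kappa_H(A,B)=\kappa_G(A,B)$ for all $A,B\subseteq T$. A pair $(A,B)$ is \emph{covering} if $A\cup B=T$. An edge is \emph{inner} if neither of its endvertices is a terminal.

A \emph{model} of $H$ in $G$ consists of disjoint connected \emph{branch sets} $V_x\subseteq V(G)$ for $x\in V(H)$, with $t\in V_t$ for all $t\in T$, and of one \emph{chosen} $V_x$--$V_y$ edge for every edge $xy$ of $H$. If there is such a model, we write $H\preceq G$. Equivalently, $H$ arises from $G$ by deleting edges, deleting isolated non-terminals, and contracting edges that have a non-terminal endvertex. Here a terminal keeps its name under contraction, and parallel edges are discarded. The model is \emph{terminal-respecting} if $V_t=\{t\}$ for all $t\in T$. Such a model exists whenever only inner edges were contracted.

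\begin{lemma}\label{lem:basic}
Let a model of $H$ in $G$ be given.
\begin{enumerate}
\item We have $\kappa_H(A,B)\le\kappa_G(A,B)$ for all $A,B\subseteq T$.
\item If $H\not\equiv G$, then this inequality is strict for some covering pair.
\item If the edge $f$ of $G$ is not a chosen edge, then $H\preceq G-f$, or else $f$ lies within a branch set and $H\preceq G/f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The branch sets along an $A$--$B$ path in $H$ together contain an $A$--$B$ path in $G$. This gives (i), and (iii) follows from the definition of a model.

For (ii), let $\kappa_H(A,B)<\kappa_G(A,B)$, and let $(X,Y)$ be an $(A,B)$-separation of $H$ of least order. Then $(A',B'):=(T\cap X,T\cap Y)$ is covering, and
\[
\kappa_H(A',B')=\kappa_H(A,B)<\kappa_G(A,B)\le\kappa_G(A',B').\qedhere
\]
\end{proof}

The next lemma converts small minors into small topological minors.

\begin{lemma}\label{lem:lift}
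Let $G$ be a rooted graph.
\begin{enumerate}
\item If $H$ has $m$ edges and a terminal-respecting model in $G$, then $G$ has a subgraph $G'$ with $H\preceq G'$ in which at most $2m$ non-terminals have degree at least $3$.
\item If at most $n$ non-terminals of $G$ have degree at least $3$, then $G$ has an equivalent topological minor on $T$ with at most $n+|T|$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $G'$ consist of the chosen edges and, in each branch set, a minimal non-empty tree that contains their endvertices in that set. The tree for a non-terminal of degree $d$ in $H$ contains at most $d$ vertices of degree at least $3$ in $G'$. Now sum over the non-terminals of $H$.

For (ii), repeatedly delete non-terminals of degree at most $1$ and suppress those of degree $2$, discarding parallel edges. This preserves equivalence and does not increase any degree.
\end{proof}

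\subsection{Contracting on one side of a separation}
Whether a contraction preserves equivalence can be tested on one side of a separation, provided that the separator is added to the terminals.

\begin{lemma}\label{lem:glue}
Let $(X,Y)$ be a separation of a rooted graph $G$, and put $W:=(T\cap X)\cup(X\cap Y)$. Let $e=uv$ be an edge of $G[X]$ with $u\notin W$. If $G[X]/e\equiv G[X]$ with respect to the terminal set $W$, then $G/e\equiv G$ with respect to $T$.
\end{lemma}

\begin{proof}
Call the contracted vertex $v$. Let $A,B\subseteq T$, and let $(C,D)$ be an $(A,B)$-separation of $G/e$. It restricts to a $(C\cap W,D\cap W)$-separation of $G[X]/e$. By assumption, $G[X]$ therefore has a $(C\cap W,D\cap W)$-separation $(C',D')$ of order at most $|C\cap D\cap X|$.

Consider $\big(C'\cup(C\setminus X),\,D'\cup(D\setminus X)\big)$. An edge of $G$ that does not lie within $X$ is also an edge of $G/e$, so it lies within $C$ or within $D$. As its endvertices lie in $W$ or outside $X$, it lies within the corresponding side of our new pair. Hence this pair is an $(A,B)$-separation of $G$, of order at most $|C\cap D|$. Thus $\kappa_G(A,B)\le\kappa_{G/e}(A,B)$, and Lemma~\ref{lem:basic}(i) gives the reverse inequality.
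\end{proof}

\section{A high-level proof of the main result}\label{sec:high}

\subsection{Two ingredients}
An edge $e$ is \emph{vital} for the pair $(A,B)$ if $\kappa_{G-e}(A,B)<\kappa_G(A,B)$. A rooted graph $G$ is \emph{critical} if $G-e\not\equiv G$ for every edge $e$, and $G/e\not\equiv G$ for every inner edge $e$. Deleting and contracting for as long as possible shows that every rooted graph contains a terminal-respecting model of an equivalent critical graph. So our task is to bound the number of edges of a critical graph.

The first ingredient limits how often connectivities can change along a sequence of minors.

\begin{mainresult}\label{thm:height}
Let $G_0\preceq G_1\preceq\dots\preceq G_n$ be rooted graphs with $k$ terminals. Then $G_{j-1}\not\equiv G_j$ for at most $k(k-1)$ indices $j$.
\end{mainresult}

The second says that a single pair depends on few edges of a critical graph.

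\begin{mainresult}\label{thm:vital}
Let $G$ be a critical graph with $k$ terminals, and let $A,B\subseteq T$. Suppose that no $A$--$B$ path has a terminal as an inner vertex. Then at most $k^2$ edges are vital for $(A,B)$.
\end{mainresult}

The assumption on $(A,B)$ holds for every covering pair. It also holds for every pair if all terminals have degree at most $1$.

\subsection{A detailed version of the main theorem}
We shall prove the following.

\begin{detailed}
Every critical graph with $k\ge1$ terminals has at most $2k^3(k-1)$ edges. Consequently every graph, finite or infinite, with $k$ terminals has an equivalent finite subgraph in which at most $4k^3(k-1)$ non-terminals have degree at least $3$.
\end{detailed}

Theorem~\ref{main:all} follows by Lemma~\ref{lem:lift}(ii), since $4k^3(k-1)+k\le4k^4$.

\subsection{Proof of the main result}
Deleting an edge of a critical graph lowers some connectivity, and this may make other edges dispensable. We show that the edge can be chosen so that few others become dispensable. If the graph is large, this step can be repeated more often than Theorem~\ref{thm:height} allows.

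\begin{lemma}\label{lem:step}
Let $G$ be a critical graph with $k$ terminals and $m\ge1$ edges. Then there is a critical graph $H\preceq G$ with $H\not\equiv G$ that has at least $m-2k^2$ edges.
\end{lemma}

\begin{proof}[Proof, given Theorem~\ref{thm:vital}]
By Lemma~\ref{lem:basic}(ii), we can choose for every edge $f$ a covering pair $\pi(f)$ with
\[
\kappa_{G-f}(\pi(f))<\kappa_G(\pi(f)).
\]
If $f$ is inner, we can also choose a covering pair $\rho(f)$ with
\[
\kappa_{G/f}(\rho(f))<\kappa_G(\rho(f)).
\]
For the other edges put $\rho(f):=\pi(f)$.

Say that an edge $e$ \emph{spoils} $f$ if $e$ is vital for $\pi(f)$ or for $\rho(f)$. By Theorem~\ref{thm:vital}, every edge is spoiled by at most $2k^2$ edges. By double counting, some edge $e$ spoils at most $2k^2$ edges.

Fix a terminal-respecting model in $G-e$ of a critical graph $H\equiv G-e$. Then $H\preceq G$, and $H\not\equiv G$ because $G$ is critical. Let $f$ be an edge that $e$ does not spoil. Then
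\[
\kappa_H(\pi(f))=\kappa_G(\pi(f))\quad\text{and}\quad\kappa_H(\rho(f))=\kappa_G(\rho(f)).
\]
By Lemma~\ref{lem:basic}(i), the first equation rules out $H\preceq G-f$. If $f$ lies within a branch set, then $f$ is inner, and the second equation rules out $H\preceq G/f$. So $f$ is a chosen edge of the model, by Lemma~\ref{lem:basic}(iii). Hence $H$ has at least $m-2k^2$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~1$'$, given Theorems~\ref{thm:height} and~\ref{thm:vital}]
Start from a critical graph with $m$ edges, and apply Lemma~\ref{lem:step} repeatedly until no edge is left. Every step passes to an inequivalent minor, so by Theorem~\ref{thm:height} there are at most $k(k-1)$ steps. Each loses at most $2k^2$ edges. Thus $m\le2k^3(k-1)$.

Now let $G$ be any graph with $k$ terminals. Keeping only the terminals and one largest family of disjoint paths for each pair, we may assume that $G$ is finite. Take a terminal-respecting model of a critical graph $H\equiv G$, and apply Lemma~\ref{lem:lift}(i). The resulting subgraph $G'$ satisfies $H\preceq G'\preceq G$, so it is equivalent to $G$.
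\end{proof}

\section{Sequences of rooted minors}\label{sec:height}

In this section we prove Theorem~\ref{thm:height}. We assign to every rooted graph a prime ideal in a polynomial ring with $k(k-1)$ variables. The ideal grows when we pass to a minor, and it grows strictly when some connectivity drops.

\subsection{Response matrices}
Let $G$ be a rooted graph, and write $N:=V(G)\setminus T$. Let $\cM(G)$ be the vector space of real $V(G)\times V(G)$ matrices whose entry at $(u,v)$ is zero whenever $u$ and $v$ are distinct and non-adjacent. These matrices need not be symmetric.

Call $M\in\cM(G)$ \emph{admissible} if $M[N,N]$ is invertible. The admissible matrices include the identity, so they form a dense open subset of $\cM(G)$. The \emph{response} of an admissible $M$ is the Schur complement
\[
\Lambda(M):=M[T,T]-M[T,N]\,M[N,N]^{-1}M[N,T].
\]
If $N$ is empty, every $M$ is admissible and $\Lambda(M)=M$.

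Let $\R[x]$ be the polynomial ring in the variables $x_{st}$, indexed by the ordered pairs of distinct terminals. Let $I(G)\subseteq\R[x]$ be the ideal of all polynomials that vanish on the off-diagonal entries of every response.

\begin{lemma}\label{lem:prime}
The ideal $I(G)$ is prime.
\end{lemma}

\begin{proof}
The entries of $\Lambda(M)$ are rational functions on $\cM(G)$. Substituting them for the variables defines a ring homomorphism from $\R[x]$ to the field of these functions. Its kernel is $I(G)$.
\end{proof}

For disjoint non-empty sets $A,B\subseteq T$ of the same size, let $d_{A,B}\in\R[x]$ be the determinant of $(x_{st})_{s\in A,\,t\in B}$. Its sign will not matter.

\begin{lemma}\label{lem:det}
We have $d_{A,B}\notin I(G)$ if and only if $G$ contains $|A|$ disjoint $A$--$B$ paths whose inner vertices all lie in $N$.
\end{lemma}

\begin{proof}
Every admissible $M$ satisfies
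\[
\det M[A\cup N,B\cup N]=\pm\det M[N,N]\cdot\det\Lambda(M)[A,B].
\]
So $d_{A,B}\notin I(G)$ if and only if the left-hand side is a non-zero polynomial on $\cM(G)$.

The entries that $\cM(G)$ allows to be non-zero are independent variables, so no terms cancel in the Leibniz expansion. The polynomial is therefore non-zero if and only if there is a bijection $\sigma\colon A\cup N\to B\cup N$ that maps every vertex to itself or to a neighbour.

Given such a $\sigma$, iterate it from each vertex of $A$ until $B$ is reached. This yields the required paths, as $\sigma$ is injective and its image avoids $A$. Conversely, given the paths, let $\sigma$ move each of their vertices outside $B$ to its successor and fix the rest of $N$.
\end{proof}

\subsection{Deletion and contraction}
As for electrical networks, deleting an edge amounts to giving it weight zero, and contracting it to letting its weight tend to infinity.

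\begin{lemma}\label{lem:mono}
If $H\preceq G$, then $I(G)\subseteq I(H)$.
\end{lemma}

\begin{proof}
We may assume that $H$ arises from $G$ by a single operation. By continuity, it suffices to show that the response of every admissible $M'\in\cM(H)$ is a limit of responses of matrices in $\cM(G)$.

If an edge was deleted, then $M'\in\cM(G)$. If an isolated non-terminal was deleted, extend $M'$ by a diagonal entry $1$ for that vertex.

Now let $H=G/uv$, where $v\in N$ and the contracted vertex is called $u$. We first distribute the entries of $M'$ over $G$, to obtain a matrix $M_0\in\cM(G)$. For each neighbour $w$ of $u$ in $H$ with $uw\notin E(G)$, move the entries at $(u,w)$ and $(w,u)$ to $(v,w)$ and $(w,v)$. Keep all other entries of $M'$ in place, and fill the remaining positions with zeros.

For $\tau>0$ put
\[
M_\tau:=M_0+\tau(e_u-e_v)(e_u-e_v)^{\top},
\]
where $e_u,e_v$ are the unit vectors of $u$ and $v$. Since $uv$ is an edge, $M_\tau\in\cM(G)$.

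In $M_\tau$, add row $v$ to row $u$, and then column $v$ to column $u$. As $v\in N$, these operations change neither $\det M_\tau[N,N]$ nor the Schur complement, whether or not $u$ is a terminal. With $v$ listed last, they produce a matrix
\[
\begin{pmatrix}M'&p\\ q^{\top}&\tau\end{pmatrix}
\]
in which the vectors $p,q$ do not depend on $\tau$. Eliminating $v$ leaves $M'-pq^{\top}/\tau$, which tends to $M'$ as $\tau\to\infty$. So $M_\tau$ is admissible for all large $\tau$, and $\Lambda(M_\tau)$ tends to $\Lambda(M')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
By Lemmas~\ref{lem:prime} and~\ref{lem:mono}, the ideals $I(G_n)\subseteq\dots\subseteq I(G_0)$ form a chain of prime ideals. The ring $\R[x]$ has Krull dimension $k(k-1)$, so at most $k(k-1)$ of these inclusions are strict \cite{Eis}. It remains to show that $I(G_j)\ne I(G_{j-1})$ whenever $G_{j-1}\not\equiv G_j$.

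By Lemma~\ref{lem:basic}(ii), some covering pair $(A,B)$ has $\kappa_{G_{j-1}}(A,B)<\kappa_{G_j}(A,B)$. A largest family of disjoint $A$--$B$ paths in $G_j$ consists of the trivial paths in $A\cap B$ and of at least one further path. The further paths join a set $A'\subseteq A\setminus B$ to a set $B'\subseteq B\setminus A$, and they have no terminals as inner vertices.

The graph $G_{j-1}$ has no such family of $|A'|$ paths from $A'$ to $B'$, since together with the trivial paths it would contradict the choice of $(A,B)$. By Lemma~\ref{lem:det}, the polynomial $d_{A',B'}$ lies in $I(G_{j-1})$ but not in $I(G_j)$.
\end{proof}

\section{Displaying vital edges by linked separations}\label{sec:vital}

In this section we prove Theorem~\ref{thm:vital}. Fix $G$, $A$ and $B$ as in its statement. Put $\lambda:=\kappa_G(A,B)$, and fix a family $\cP$ of $\lambda$ disjoint $A$--$B$ paths, each directed from $A$ to $B$. Every edge that is vital for $(A,B)$ lies on one of them.

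\subsection{Uncrossing}
Call $X\subseteq V(G)$ a \emph{minimum side} if $(X,Y)$ is an $(A,B)$-separation of order $\lambda$ for some $Y$. The separator then meets every $P\in\cP$ exactly once. The vertices of $P$ before this point lie in $X\setminus Y$, and those after it lie in $Y\setminus X$.

So $X$ meets every $P\in\cP$ in a non-empty initial segment, and the separator consists of the last vertices of these segments. We denote it by $Z(X)$. In particular, $\cP$ links $Z(X)$ to $B$, and it links $Z(X)$ to $Z(X')$ for every minimum side $X'\supseteq X$.

\begin{lemma}\label{lem:uncross}
The union and the intersection of two minimum sides are minimum sides.
\end{lemma}

\begin{proof}
Let $(X,Y)$ and $(X',Y')$ be $(A,B)$-separations of order $\lambda$. Then $(X\cap X',Y\cup Y')$ and $(X\cup X',Y\cap Y')$ are $(A,B)$-separations, so both have order at least $\lambda$. Their orders add up to $2\lambda$.
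\end{proof}

Fix a maximal chain $X_0\subsetneq X_1\subsetneq\dots\subsetneq X_n$ of minimum sides, and write $Z_j:=Z(X_j)$. By Lemma~\ref{lem:uncross}, every minimum side includes $X_0$ and is included in $X_n$. This one chain displays all the vital edges, each in a step of its own.

\begin{lemma}\label{lem:display}
Let $e=uv$ be vital for $(A,B)$, where $u$ precedes $v$ on $P\in\cP$. Then there is an index $j\ge1$ such that
\[
X_j=X_{j-1}\cup\{v\}\quad\text{and}\quad Z_j=(Z_{j-1}\setminus\{u\})\cup\{v\}.
\]
Distinct vital edges have distinct indices.
\end{lemma}

\begin{proof}
The graph $G-e$ has an $(A,B)$-separation $(X,Y)$ of order at most $\lambda-1$. Its separator meets each of the $\lambda-1$ paths in $\cP\setminus\{P\}$, so it avoids $P$. Hence $u\in X\setminus Y$ and $v\in Y\setminus X$. Now $(X,Y\cup\{u\})$ and $(X\cup\{v\},Y)$ are $(A,B)$-separations of $G$ of order $\lambda$. Thus $X$ and $X\cup\{v\}$ are minimum sides. In particular, $v\in X_n\setminus X_0$.

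Let $j$ be least with $v\in X_j$. By Lemma~\ref{lem:uncross}, the set $X_{j-1}\cup(X\cap X_j)$ is a minimum side. It lies between $X_{j-1}$ and $X_j$ and does not contain $v$, so it equals $X_{j-1}$ by the maximality of the chain. The same operation applied to $X\cup\{v\}$ therefore shows that $X_{j-1}\cup\{v\}$ is a minimum side, and this must be $X_j$.

The formula for $Z_j$ follows because minimum sides meet the paths of $\cP$ in initial segments. Finally, $j$ determines $v$, and $v$ determines $e$.
\end{proof}

\subsection{From linked separations to minors}
We turn the graphs $G[X_j]$ into rooted graphs on the common terminal set $T$, by naming the vertices of $Z_j$ after the terminals to which $\cP$ links them.

For $P\in\cP$, let $b_P\in B$ be its last vertex and $z_P^j$ its vertex in $Z_j$. Obtain $G_j$ from $G[X_j]$ in two steps:
\begin{enumerate}
\item add the terminals outside $X_j$ as isolated vertices;
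\item for every $P\in\cP$ such that $z^j_P$ is not a terminal, identify $z^j_P$ with $b_P$.
\end{enumerate}
In (ii) the vertex $b_P$ comes after $z_P^j$ on $P$, so it is one of the isolated vertices added in (i). Up to isolated terminals and the names of vertices, $G_j$ is thus the graph $G[X_j]$ with terminal set
\[
W_j:=(T\cap X_j)\cup Z_j.
\]

\begin{lemma}\label{lem:chain}
We have $G_{j-1}\preceq G_j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Suppose that $z_P^{j-1}$ is not a terminal. Then we represent the terminal $b_P$ of $G_{j-1}$ by the subpath of $P$ from $z_P^{j-1}$ to $z_P^j$. As $P$ has no terminal as an inner vertex, the last vertex of this subpath is the terminal $b_P$ of $G_j$, and it contains no other terminal of $G_j$. The subpath meets $X_{j-1}$ only in its first vertex.

Represent every other vertex of $G_{j-1}$ by the vertex of $G_j$ with the same name. These branch sets are disjoint, and all edges of $G[X_{j-1}]$ are present in $G[X_j]$. So we obtain a model of $G_{j-1}$ in $G_j$.
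\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vital}]
No terminal is an inner vertex of a path in $\cP$, so each terminal is incident with at most one edge of these paths. Hence at most $k$ vital edges are not inner.

Let $e=uv$ be an inner vital edge, and take its index $j$ from Lemma~\ref{lem:display}. We claim that $G_{j-1}\not\equiv G_j$. Let $P\in\cP$ be the path containing $e$. The terminal $b_P$ is the vertex $u$ in $G_{j-1}$ and the vertex $v$ in $G_j$, while $u$ is a non-terminal of $G_j$. Since $X_j=X_{j-1}\cup\{v\}$, the graph $G_{j-1}$ is a subgraph of $G_j/e$. Thus
\[
G_{j-1}\preceq G_j/e\preceq G_j.
\]
If $G_{j-1}\equiv G_j$, then $G_j/e\equiv G_j$ by Lemma~\ref{lem:basic}(i). This says that $G[X_j]/e\equiv G[X_j]$ with respect to $W_j$. As $u\notin W_j$, Lemma~\ref{lem:glue} gives $G/e\equiv G$, which is impossible in a critical graph. This proves the claim.

By Lemma~\ref{lem:chain} and Theorem~\ref{thm:height}, at most $k(k-1)$ indices $j$ satisfy $G_{j-1}\not\equiv G_j$. So there are at most $k(k-1)+k=k^2$ vital edges.
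\end{proof}

\section{Routing few pairs}\label{sec:few}

In this section we prove Theorem~\ref{main:few}. Given some routable pairs of sets of terminals, call a rooted graph \emph{minimal} for them if deleting any edge, or contracting any inner edge, makes one of them non-routable. Such a graph is critical.

\begin{lemma}\label{lem:two}
Let $H$ be a rooted graph with at most $4k$ terminals, all of degree at most $1$. If $H$ is minimal for one or two routable pairs, then it has at most $32k^2$ edges.
\end{lemma}

\begin{proof}
Every edge is vital for one of the pairs. By Theorem~\ref{thm:vital}, each pair has at most $(4k)^2$ vital edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:few}]
For every $i$, attach a new leaf to each vertex of $A_i$ and another to each vertex of $B_i$. Call these sets of leaves $A_i'$ and $B_i'$, and let the new leaves be the terminals of the resulting graph $G^+$. There are at most $2hk$ of them, and every pair $(A_i',B_i')$ is routable.

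Delete edges and contract inner edges for as long as all these pairs stay routable. This takes polynomial time. It yields a terminal-respecting model in $G^+$ of a graph $H$ that is minimal for the $h$ pairs and whose terminals are leaves.

For $i\le j$, regard only the vertices in $A_i'\cup B_i'\cup A_j'\cup B_j'$ as terminals, and reduce $H$ further in the same way. This gives a model in $H$ of a graph $H_{ij}$ that is minimal for the $i$th and $j$th pair. By Lemma~\ref{lem:two}, the graph $H_{ij}$ has at most $32k^2$ edges.

Let $f$ be an inner edge of $H$. Some pair is non-routable in $H-f$, and some pair is non-routable in $H/f$. Let $i\le j$ be their indices, in either order. Both pairs are routable in $H_{ij}$, so $H_{ij}\not\preceq H-f$ and $H_{ij}\not\preceq H/f$. By Lemma~\ref{lem:basic}(iii), the edge $f$ is a chosen edge of the model of $H_{ij}$. Hence
\[
|E(H)|\le2hk+\binom{h+1}{2}\cdot32k^2\le34h^2k^2.
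\]

Apply Lemma~\ref{lem:lift}(i) and remove the new leaves. We obtain a subgraph of $G$ in which all $(A_i,B_i)$ are routable and at most $68h^2k^2$ vertices have degree at least $3$. Lemma~\ref{lem:lift}(ii), applied with terminal set $\bigcup_i(A_i\cup B_i)$, gives the required topological minor. Both steps can be carried out in polynomial time.

For the lower bound, take the $k\times k$ grid. Let $(A_1,B_1)$ consist of its first and last column, and $(A_2,B_2)$ of its first and last row. Consider a minor in which both pairs are routable, by families $\cP_1$ and $\cP_2$. The branch sets along a path of $\cP_1$ contain a left--right path of the grid, and those along a path of $\cP_2$ contain a top--bottom path. These two paths intersect by planarity. So every path of $\cP_1$ meets every path of $\cP_2$, and the minor has at least $k^2$ vertices. For general $h$, take $\lfloor h/2\rfloor$ disjoint grids.
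\end{proof}

A single grid has at most $4k$ terminals, so the same example gives the quadratic lower bound for Theorem~\ref{main:all}.

\section{Ends as terminals}\label{sec:ends}

In this section graphs may be infinite. We replace each end by the neighbourhood of one of the end-linked regions of Albrechtsen, Jacobs, Knappe and Pitz. The following is a special case of their existence lemma for such regions.

\begin{lemma}[{\cite[\S7.2]{AJKP}}]\label{lem:region}
Let $\psi$ be an undominated end of finite degree in a graph $G$, and let $X\subseteq V(G)$ be finite. Then there is a connected vertex set $C$ with finite neighbourhood $N(C)$ such that
\begin{enumerate}
\item every ray in $\psi$ has a tail in $C$, and $C\cup N(C)$ avoids $X$;
\item $\psi$ contains a family of disjoint rays, one starting in each vertex of $N(C)$.
\end{enumerate}
\end{lemma}

By (ii) we have $|N(C)|\le\deg(\psi)$, and each of these rays lies in $C$ apart from its first vertex.

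\begin{proof}[Proof of Corollary~\ref{cor:ends}]
For every two disjoint sets $A,B\subseteq T\cup\Psi$, fix a largest family of disjoint $A$--$B$ links. Each family has at most $k$ members.

Choose a finite vertex set $X_0$ such that the ends $\psi\in\Psi$ live in distinct components $K_\psi$ of $G-X_0$. Then choose a finite set $X\supseteq X_0\cup T$ so large that every fixed link consists of a non-empty path within $X$ and at most two tails, where a tail belonging to $\psi$ lies in $K_\psi$.

Apply Lemma~\ref{lem:region} to $X$ and each $\psi\in\Psi$, to obtain sets $C_\psi$. As $C_\psi\cup N(C_\psi)$ is connected and avoids $X$, it lies in $K_\psi$. Put
\[
G':=G-\bigcup_{\psi\in\Psi}C_\psi\quad\text{and}\quad T':=T\cup\bigcup_{\psi\in\Psi}N(C_\psi),
\]
so that $|T'|\le k$. Let $H'$ be the subgraph of $G'$ that Theorem~1$'$ provides for the terminal set $T'$. Let $H$ be the union of $H'$ and all the rays from Lemma~\ref{lem:region}(ii). These rays are disjoint and meet $H'$ only in $T'$. So at most $4k^3(k-1)+k\le4k^4$ vertices have degree at least $3$ in $H$.

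Given $A$ and $B$, obtain $A',B'\subseteq T'$ by replacing each end $\psi$ with $N(C_\psi)$. Suppose the fixed family for $(A,B)$ has $\ell$ links. Stopping every tail in an end $\psi$ at its first vertex in $N(C_\psi)$ shows that $\kappa_{G'}(A',B')\ge\ell$. Hence $H'$ contains $\ell$ disjoint $A'$--$B'$ paths. Extending them along the added rays gives $\ell$ disjoint $A$--$B$ links in $H$.
\end{proof}

\end{document}
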